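\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\CH}{CH}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exams}[equation]{Examples}

\title{Torsion of small codimension on large quadrics}
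\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpenko conjectured that the Chow group $\CH^p$ of the quadric of a
quadratic form $q$ is torsion-free when $\dim q>4p$. We show that this fails
for every $p\ge5$, and that no bound linear in $p$ can replace it: torsion
occurs for anisotropic forms of dimension at least $\frac49(p+2)^2$. The
torsion classes are built from the norm varieties of several symbols lying
in one principal ideal of mod-$2$ Milnor $K$-theory.
\end{abstract}

\maketitle

Let $q$ be a quadratic form over a field $F$ of characteristic different
from $2$, and let $Q$ be its projective quadric. When $2p<\dim Q$, the Chow
group $\CH^p(Q)$ is the direct sum of its torsion subgroup and the infinite
cyclic group generated by the $p$-th power of the hyperplane class. For a
given $p$, how large can $\dim q$ be if the torsion subgroup is nonzero?

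Karpenko proved in \cite{K90,K95} that there is no torsion in $\CH^2(Q)$ if
$\dim q>8$, none in $\CH^3(Q)$ if $\dim q>12$, and none in $\CH^4(Q)$ if
$\dim q>24$. He also found forms of dimension $4p$ with torsion in $\CH^p$,
for every $p\ge2$. The sharp form of his stabilization conjecture asserts
that these examples are extremal: $\CH^p(Q)$ should be torsion-free whenever
$\dim q>4p$ (see \cite{K91,K95}). Our main theorem disproves this.

\begin{thm}\label{thm:main}
Let $s,k\ge1$, let $F_0$ be a field of characteristic $0$, and let
$\varphi\in I^2(F_0)$ be a form of dimension $2k+2$ whose Clifford algebra
has index $2^k$. Over $F=F_0(t_1,\dots,t_s)$, let $Q$ be the quadric of the
form $q=\pf{t_1,\dots,t_s}\otimes\varphi$, which has dimension
$2^{s+1}(k+1)$. Then:
\begin{itemize}
\item[(a)] for $p=2^s+k-1$, the group $\CH^p(Q)$ contains a torsion element
which is not divisible by $2$;
\item[(b)] for $j=2^{s+1}+k-2$, the map
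$\CH^j(Q)/2\to\CH^j(Q_{F(Q)})/2$ is not surjective.
\end{itemize}
\end{thm}

Forms $\varphi$ as in Theorem \ref{thm:main} exist for every $k$. Take a
division algebra which is a tensor product of $k$ quaternion algebras, and
add up their norm forms, scaling each new one so that a hyperbolic plane can
be cancelled. The form $\varphi$ is anisotropic because of the index of its
Clifford algebra, and hence so is $q$.

\begin{cor}\label{cor:main}
For every $p\ge2$ there is an anisotropic form of dimension at least
$\frac49(p+2)^2$ whose quadric has nonzero torsion in $\CH^p$. For $p\ge5$
this dimension exceeds $4p$.
\end{cor}

\begin{exams}\label{ex:main}
When $k=1$, $Q$ is the quadric of an $(s+2)$-fold Pfister form, and Theorem
\ref{thm:main}(a) recovers Rost's torsion in codimension $2^s$ \cite{Rost}.
When $s=1$ we get forms of dimension $4p$. These are the only cases in which
$\dim q\le4p$, since $\dim q-4p=2(2^s-2)(k-1)$.

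The first new case is $s=k=2$. Over $\Q(a,b,c,d,t_1,t_2)$, the quadric of
the $24$-dimensional form
\[
\pf{t_1,t_2}\otimes\langle -a,-b,ab,c,d,-cd\rangle
\]
has torsion in $\CH^5$. When $k=2^s-1$ we get $\dim q=\frac12(p+2)^2$.

Part (b) marks a limit to two theorems about a smooth variety $Y$ in
characteristic $0$. Karpenko and Merkurjev proved that if $X$ is a norm
quadric and $j<\dim X$, then $\CH^j(Y)/2\to\CH^j(Y_{F(X)})/2$ is onto
\cite{KM}. For an arbitrary quadric $X$ and $2j<\dim X$, Vishik proved that
these two groups have the same image over an algebraic closure \cite{Vi}.
By (b), surjectivity itself can fail for a quadric $X$ when $j$ is of the
order of $\sqrt{\dim X}$.
\end{exams}

We will deduce Theorem \ref{thm:main} from a calculation in algebraic
cobordism. To each form $q$ in $I^2(F)$ we attach an ideal $J(q)$ of the
Lazard ring $\LL$ (Definition \ref{def:J}). Roughly, it records which
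multiples of a maximal linear subspace of the split quadric are defined over
$F$. Let $v_i\in\LL$ be the coefficient of $z^{2^i}$ in the $2$-series of
the universal formal group law, and set $\fp_s=(v_0,\dots,v_{s-1})$. Thus
$v_0=2$ and $\fp_0=0$.

\begin{thm}\label{thm:J}
Let $k\ge0$. All forms below have dimension at least $4$ and are defined
over fields of characteristic $0$.

\noindent(a) Let $s\ge1$. If $q$ is Witt equivalent to a sum of $k$ scalar
multiples of $(s+2)$-fold Pfister forms, then $J(q)$ contains an element
congruent to $v_s^k$ modulo $\fp_s$.

\noindent(b) Let $s\ge0$. If $\varphi\in I^2(F_0)$ and the index of its
Clifford algebra is divisible by $2^k$, then over $F_0(t_1,\dots,t_s)$ we
have
\[
J\bigl(\pf{t_1,\dots,t_s}\otimes\varphi\bigr)\subseteq\fp_s+(v_s^k).
\]
\end{thm}

The proof of (a) uses norm varieties, as does the method of Orlov, Vishik and Voevodsky \cite{OVV},
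in the form given to it by Weibel and Zakharevich \cite{WZ}. There a symbol
which dies on its norm variety is carried into a Chow-type group by Milnor
operations. Nothing is lost on the way, because varieties whose cobordism
classes are $v_0,v_1,\dots$ map to the norm variety. We use those varieties
directly, and for $k$ symbols at once. The invariant of $q$ in
$K^M_{s+2}(F)/2$ is a sum of $k$ symbols in the principal ideal generated by
$\{t_1,\dots,t_s\}$. Each of their norm varieties contributes a factor
$v_s$, which lowers the codimension by $2^s-1$. Because the symbols share
$s$ slots, each additional one raises $\frac12\dim q$ by only $2^s$. So the
codimension grows by $1$ each time that $\dim q$ grows by $2^{s+1}$.

We prove no upper bounds here, so the following remains undecided by our
results. Its answer is yes for $p=2$ and $p=3$, by Karpenko's theorems.

\begin{question}
Is $\CH^p(Q)$ torsion-free whenever $p\ge2$ and
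\[
\dim q>\max_{s\ge1}\,2^{s+1}(p+2-2^s)\,?
\]
For $p=2,3,4,5,6,7$ the right side is $8,12,16,24,32,40$.
\end{question}

\begin{rem}
Several ingredients come from elsewhere. Vishik and Yagita computed the
algebraic cobordism of a Pfister quadric in \cite{VY}, and found that Rost's
torsion classes correspond to the generators $v_i$ of an ideal in $\LL$;
this is the case $k=1$. Yagita relates these classes to Milnor operations
in \cite{Ya}. Karpenko's approach to torsion on quadrics is through the
filtration on $K_0(Q)$, which corresponds to $s=1$. Sechin and Semenov used
Morava $K$-theory to bound the torsion for forms in $I^n$ \cite{SS}, and
truncated Brown--Peterson cohomology is used to detect torsion on generic
flag varieties of spin groups in \cite{PWZ}. The argument of
Section~\ref{sec:slot} adapts the fixed point method of Conner--Floyd
\cite{CF} and tom Dieck \cite{tD}.
\end{rem}

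\subsection*{Notation and conventions}
From now on all fields have characteristic $0$, and varieties are
quasi-projective. Forms are nondegenerate, and
$\pf{a_1,\dots,a_n}=\bigotimes\langle1,-a_i\rangle$; see \cite{EKM} for the
basic facts about them. A \emph{Lagrangian} of a hyperbolic form is a maximal
totally isotropic subspace. We write $\PP(V)$ for the space of lines in $V$,
and $h$ for the first Chern class of $\cO(1)$.

\section{The ideal of a quadric}\label{sec:ideal}

We write $\Omega^*$ for algebraic cobordism and use the following results
of Levine and Morel \cite{LM}. It is an oriented cohomology theory on smooth
varieties, with a localization sequence. The group $\Omega^*(Y)$ is generated
by projective morphisms from smooth varieties to $Y$; in particular
$\Omega^c(Y)=0$ for $c>\dim Y$. The cobordism ring of any field is the Lazard
ring $\LL$, which we grade by dimension. Finally,
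$\CH^*(Y)=\Omega^*(Y)/\LL_{>0}\Omega^*(Y)$. Setting $\fm=(2)+\LL_{>0}$, we get
\begin{equation}\label{eq:Ch}
\CH^*(Y)/2=\Omega^*(Y)/\fm\,\Omega^*(Y).
\end{equation}
If $Y\to B$ is a smooth projective morphism and $B$ is a smooth connected
variety, restriction from $Y$ to the generic fiber is surjective on
$\Omega^*$: one can spread out a generator, take its closure and resolve
singularities. We write $\int_Z x$ for the restriction of a class $x$ to $Z$,
pushed forward to the base.

Let $[2](z)\in\LL[[z]]$ be the $2$-series of the universal formal group law.
Its coefficient $v_i$ has dimension $2^i-1$. The following facts are due to
Lazard and Landweber; see \cite{La} and \cite[Appendix A2]{Ra}.

\begin{lem}\label{lem:Lazard}
(i) For $s\ge1$, $\LL/\fp_s$ is a polynomial ring over $\Z/2$, and
$v_s,v_{s+1},\dots$ are part of a set of polynomial generators. In
particular, $v_0,v_1,\dots$ is a regular sequence in $\LL$.

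(ii) Modulo $\fp_s$, $[2](z)$ is a power series in $z^{2^s}$, so that
\[
[2](z)\equiv v_sz^{2^s}+v_{s+1}z^{2^{s+1}}+\cdots.
\]
\end{lem}

\begin{lem}\label{lem:nu}
Let $Y$ be a smooth quadric of dimension $2^s-1$, with $s\ge1$. Modulo
$\fp_s$, we have $\int_Y1\equiv v_s$, and $\int_Yh^a\equiv0$ for all $a>0$.
\end{lem}

\begin{proof}
The class of $Y$ in $\Omega^*(\PP^{2^s})$ is $[2](h)$. By Lemma
\ref{lem:Lazard}(ii) this is congruent to $v_sh^{2^s}$, and $h^{2^s}$ is the
class of a rational point.
\end{proof}

Now let $q\in I^2(F)$ have dimension $2n\ge4$. Its quadric $Q$ has dimension
$2d$, where $d=n-1$. Choose an extension $E/F$ over which $q$ is hyperbolic.
The Lagrangians of $q_E$ form two families. Two Lagrangians lie in the same
family exactly when their intersection has even codimension in each.

\begin{defn}\label{def:J}
Let $\Lambda$ and $\Lambda'$ be Lagrangians of $q_E$ from different families.
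Define the $\LL$-linear map $\lambda\colon\Omega^*(Q)\to\LL$ by
\[
\lambda(x)=\int_{\PP(\Lambda)}x_E-\int_{\PP(\Lambda')}x_E .
\]
It sends $\Omega^p(Q)$ to $\LL_{d-p}$. We write $J(q)$ for its image, a
homogeneous ideal of $\LL$.
\end{defn}

\begin{lem}\label{lem:lambda}
(i) Up to sign, $\lambda$ is independent of the choices made, and commutes
with extension of the base field. Hence $J(q)\subseteq J(q_K)$ for every
extension $K/F$.

(ii) We have $\lambda(h^i)=0$ for all $i\ge0$.

(iii) If $\Lambda_0$ is a Lagrangian of $q$, then
$\lambda([\PP(\Lambda_0)])=\pm1$.
\end{lem}

\begin{proof}
Two Lagrangians in the same family have a common Lagrangian complement, and
the Lagrangians complementary to a given one form an affine space. By
homotopy invariance, $\int_{\PP(\Lambda)}x_E$ depends only on the family of
$\Lambda$. Any two choices of $E$ embed in a common field, so (i) follows.
In (ii), both integrals equal $\int_{\PP^d}h^i$. For (iii), take $\Lambda$ and
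$\Lambda'$ to be general in their families. Then one of $\PP(\Lambda)$ and
$\PP(\Lambda')$ misses $\PP(\Lambda_0)$, and the other meets it transversally
in one rational point.
\end{proof}

If $B$ is a smooth $F$-variety, the formula in Definition \ref{def:J}, with
integration along the fibers over $B_E$, defines a map
\[
\lambda_B\colon\Omega^*(Q\times B)\to\Omega^{*-d}(B_E).
\]
It is $\Omega^*(B)$-linear, and commutes with pullback and projective
pushforward in $B$.

\section{Norm varieties}\label{sec:norm}

In this section we prove Theorem \ref{thm:J}(a). Fix $s\ge1$ and set
$e=2^s-1$. Recall that a norm variety for a symbol $\{a_1,\dots,a_{s+2}\}$ in
$K^M_{s+2}(F)/2$ is given by the quadric $X$ of the form
\[
\pf{a_1,\dots,a_{s+1}}\perp\langle-a_{s+2}\rangle .
\]
It has dimension $2e+1$. The Pfister form $\pf{a_1,\dots,a_{s+2}}$ is
isotropic, hence hyperbolic, over $F(X)$.

\begin{lem}\label{lem:product}
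Let $X_1,\dots,X_k$ be smooth quadrics of dimension $2e+1$ over an
algebraically closed field, and let $Y_i\subset X_i$ be smooth linear
sections of dimension $e$. Set $X=\prod X_i$ and $Y=\prod Y_i$. If
$\eta\in\Omega^0(X)$ restricts to $\pm1$ at the generic point of $X$, then
\[
\int_Y\eta\equiv v_s^k\pmod{\fp_s}.
\]
\end{lem}

\begin{proof}
The variety $X$ is cellular, so $\Omega^*(X)$ is a free $\LL$-module, and any
homogeneous lift of a basis of $\CH^*(X)$ is a basis; see \cite{NZ}. Thus a
basis is given by the external products $b_1\times\dots\times b_k$, where
each $b_i$ is either $h^a$ with $0\le a\le e$ or the class of a linear
subspace of $X_i$ of dimension at most $e$.

All basis elements except $1$ vanish at the generic point, so the
coefficient of $1$ in $\eta$ is $\pm1$. The linear subspaces have codimension
greater than $e$ in $X_i$, so their classes restrict to zero on $Y_i$. By
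Lemma \ref{lem:nu}, $\int_Yb_1\times\dots\times b_k$ is congruent to $v_s^k$
if every $b_i$ is $1$, and to $0$ otherwise. The sign is irrelevant because
$2\in\fp_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}(a)]
Let $X_1,\dots,X_k$ be the norm varieties attached to the $k$ given Pfister
forms. Choose smooth linear sections $Y_i\subset X_i$ of dimension $e$,
defined over $F$, and set $X=\prod X_i$, $Y=\prod Y_i$.

The form $q$ is hyperbolic over $F(X)$. The class of a maximal linear
subspace of $Q_{F(X)}$ lifts to an element $\xi\in\Omega^d(Q\times X)$. Take
$E$ to be an algebraic closure of $F$, and set
$\eta=\lambda_X(\xi)\in\Omega^0(X_E)$. By Lemma \ref{lem:lambda}(iii), $\eta$
restricts to $\pm1$ at the generic point.

Let $x\in\Omega^{d-ke}(Q)$ be the pushforward of the restriction of $\xi$ to
$Q\times Y$. Then $\lambda(x)=\int_{Y_E}\eta$, which is congruent to $v_s^k$
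by Lemma \ref{lem:product}.
\end{proof}

\begin{rem}
The form $q$ is already hyperbolic over $F(Y)$. We construct $\xi$ over the
norm varieties, and only then restrict to $Y$, so that $\int_Y\eta$ receives
no contribution from the linear subspaces of the split quadrics $(Y_i)_E$.
\end{rem}

\section{Reducing to Theorem \ref{thm:J}}\label{sec:reduce}

In this section we assume Theorem \ref{thm:J}(b), and deduce Theorem
\ref{thm:main} and Corollary \ref{cor:main}. The passage from cobordism to
Chow groups is made by the following lemma.

\begin{lem}\label{lem:theta}
Let $s\ge1$ and $k\ge0$. Suppose that $J(q)$ is contained in
$\fp_s+(v_s^k)$, and contains an element congruent to $v_s^k$ modulo $\fp_s$.
Then $\lambda$ induces a homomorphism
\[
\theta\colon\CH^*(Q)/2\longrightarrow
\frac{\fp_s+(v_s^k)}{\fp_s+\fm\,v_s^k}\cong\Z/2 ,
\]
which vanishes on the powers of $h$ and is nonzero in codimension
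$d-k(2^s-1)$.
\end{lem}

\begin{proof}
The target is $\Z/2$, generated by $v_s^k$, by Lemma \ref{lem:Lazard}(i).
Since $\lambda$ is $\LL$-linear, it sends $\fm\,\Omega^*(Q)$ into
$\fp_s+\fm\,v_s^k$. Hence $\theta$ is well defined by \eqref{eq:Ch}, and it
kills the powers of $h$ by Lemma \ref{lem:lambda}(ii). As $J(q)$ and $\fp_s$
are homogeneous, we may take the element congruent to $v_s^k$ to be
homogeneous of dimension $k(2^s-1)$. It is then $\lambda(x)$ for some $x$ of
codimension $d-k(2^s-1)$.
\end{proof}

\begin{lem}\label{lem:sum}
A form $\varphi\in I^2$ of dimension $2k+2$ is Witt equivalent to a sum of
$k$ scalar multiples of $2$-fold Pfister forms.
\end{lem}

\begin{proof}
If $k=0$, then $\varphi$ is hyperbolic. Otherwise, write
$\varphi=\langle a,b,c\rangle\perp\psi$. Then $\varphi$ is Witt equivalent to
the sum of $\langle a,b,c,abc\rangle$, which is similar to a $2$-fold Pfister
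form, and $\langle-abc\rangle\perp\psi$, which lies in $I^2$ and has
dimension $2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Lemma \ref{lem:sum}, $q$ is Witt equivalent to a sum of $k$ scalar
multiples of $(s+2)$-fold Pfister forms. By Theorem \ref{thm:J}, the
hypotheses of Lemma \ref{lem:theta} hold. Here $d=2^s(k+1)-1$, so
\[
d-k(2^s-1)=2^s+k-1=p .
\]
Choose $y\in\CH^p(Q)$ with $\theta(y)\ne0$. Since $p<d$, the group $\CH^p$ of
the split quadric is generated by $h^p$. Subtracting a multiple of $h^p$ from
$y$, which does not change $\theta(y)$, we may assume that $y$ vanishes over
a finite extension of $F$. Then $y$ is torsion, by the transfer. It is not
divisible by $2$ because $\theta(y)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Set $K=F(Q)$ and $\pi=\pf{t_1,\dots,t_s}$. We first check that $q_K$
satisfies the hypotheses of Lemma \ref{lem:theta} with $k-1$ in place of $k$.

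Write $\varphi=\langle c_1,\dots,c_{2k+2}\rangle$. The generic point of $Q$
gives an equation $\sum c_ie_i=0$ in $K$, in which each $e_i$ is a nonzero
value of $\pi_K$. The nonzero values of a Pfister form are similarity
factors, so
\[
q_K\cong\pi\otimes\langle c_1e_1,\dots,c_{2k+2}e_{2k+2}\rangle.
\]
The second factor is isotropic. Hence $q_K$ is Witt equivalent to
$\pi\otimes\varphi'$, where $\varphi'$ has dimension $2k$ and signed
discriminant $\prod e_i$. Multiplying one coefficient of $\varphi'$ by
$\prod e_i$ does not change $\pi\otimes\varphi'$, so we may assume that
$\varphi'\in I^2(K)$. By Lemma \ref{lem:sum} and Theorem \ref{thm:J}(a),
$J(q_K)$ contains an element congruent to $v_s^{k-1}$ modulo $\fp_s$.

Next, choose a quadratic extension $F'/F_0$ over which $\varphi$ is
isotropic. The Clifford algebra of $\varphi_{F'}$ has index divisible by
$2^{k-1}$. The function field $K'$ of $Q$ over $F'(t_1,\dots,t_s)$ is purely
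transcendental over that field. So $K'=F_1(t_1,\dots,t_s)$, where $F_1$ is
purely transcendental over $F'$, and the index does not change from $F'$ to
$F_1$. By Lemma \ref{lem:lambda}(i) and Theorem \ref{thm:J}(b),
\[
J(q_K)\subseteq J(q_{K'})\subseteq\fp_s+(v_s^{k-1}).
\]

Lemma \ref{lem:theta} now gives a map $\theta\colon\CH^*(Q_K)/2\to\Z/2$ which
is nonzero in codimension $d-(k-1)(2^s-1)=2^{s+1}+k-2$. It vanishes on
classes defined over $F$, since
$J(q)\subseteq\fp_s+(v_s^k)\subseteq\fp_s+\fm\,v_s^{k-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For each $s\ge1$ with $2^s\le p$, Theorem \ref{thm:main}(a) with $k=p+1-2^s$
gives an anisotropic form of dimension $2^{s+1}(p+2-2^s)$ with torsion in
$\CH^p$. Choose $s$ so that
\[
\tfrac13(p+2)<2^s\le\tfrac23(p+2).
\]
Then $2\le2^s\le p$, and the dimension is at least $\frac49(p+2)^2$. This
exceeds $4p$ when $p\ge5$.
\end{proof}

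It remains to prove Theorem \ref{thm:J}(b). We do so by induction on $s$.

\section{The Clifford algebra}\label{sec:Clifford}

The case $s=0$ rests on two classical theorems. The first is Swan's
computation of the $K$-theory of the quadric $Q$ of a form $\varphi$
\cite{Sw}. It provides a vector bundle $\mathcal U$ on $Q$, with an action of
the even Clifford algebra $C_0(\varphi)$, such that $K_0(Q)$ is generated by
the line bundles $\cO(i)$ and the bundles
$\mathcal U\otimes_{C_0(\varphi)}M$, for finitely generated
$C_0(\varphi)$-modules $M$.

The second is the theorem of Hattori \cite{Ha} and Stong \cite{St}. The
\emph{$K$-theory characteristic numbers} of a smooth projective variety $Z$
are the Euler characteristics
\[
\chi\bigl(Z,P(T_Z,\textstyle\bigwedge^2T_Z,\dots)\bigr),
\]
where $P$ is a polynomial with integer coefficients. They define
homomorphisms $\LL_i\to\Z$, and the theorem states that together they embed
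$\LL_i$ as a direct summand. That is, an element of $\LL_i$ is divisible by a
given integer if all of its $K$-theory characteristic numbers are.

\begin{prop}\label{prop:base}
Let $\varphi\in I^2(F)$ have dimension $2n\ge4$. If the index of its Clifford
algebra is divisible by $2^k$, then $J(\varphi)\subseteq2^k\LL$.
\end{prop}

\begin{proof}
Let $E$ be an algebraic closure of $F$. It suffices to show that
$\lambda(x)\in2^k\LL$ when $x$ is the class of a morphism $f\colon Y\to Q$,
with $Y$ smooth, projective and connected. The group $SO(\varphi_E)$ acts
transitively on $Q_E$. By Kleiman's theorem \cite{Kl}, we may therefore
choose $\Lambda$ and $\Lambda'$ so that $f_E$ is transversal to
$\PP(\Lambda)$ and to $\PP(\Lambda')$. Writing $Z$ and $Z'$ for their
preimages in $Y_E$, we have $\lambda(x)=[Z]-[Z']$.

The classes of the tangent bundles of $Z$ and of $Z'$ are both restrictions of
\[
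T=[T_Y]-f^*[T_Q]+n\,f^*[\cO(1)]-1\in K_0(Y).
\]
Given $P$, set $\xi=P(T,\bigwedge^2T,\dots)\in K_0(Y)$ and
$\delta=[\cO_{\PP(\Lambda)}]-[\cO_{\PP(\Lambda')}]\in K_0(Q_E)$. By
transversality and the projection formula, the characteristic number of
$\lambda(x)$ attached to $P$ is
\[
\chi(Z,\xi|_Z)-\chi(Z',\xi|_{Z'})=\chi\bigl(Q_E,(f_*\xi)_E\cdot\delta\bigr).
\]

Since $\varphi\in I^2(F)$, the algebra $C_0(\varphi)$ is a product of two
central simple algebras, each Brauer equivalent to the Clifford algebra of
$\varphi$. Hence every $C_0(\varphi)$-module becomes a direct sum of $2^k$
isomorphic modules over $E$. By Swan's theorem, $(f_*\xi)_E$ is congruent
modulo $2^kK_0(Q_E)$ to an integral combination of the classes $[\cO(i)]$.
As $\chi(Q_E,[\cO(i)]\cdot\delta)=0$ for all $i$, every $K$-theory
characteristic number of $\lambda(x)$ is divisible by $2^k$. The theorem of
Hattori and Stong finishes the proof.
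\end{proof}

\section{Adding a slot}\label{sec:slot}

To complete the proof of Theorem \ref{thm:J}(b), we must compare $J(q)$ with
$J(\pf{t}\otimes q)$ for a new variable $t$. We begin with the algebra that
turns $v_s$ into $v_{s+1}$.

\begin{lem}\label{lem:saturate}
Let $s\ge0$, $k\ge1$ and $u(z)\in\LL[[z]]$. If $z^Nu(z)$ lies in the ideal
$(\fp_s,v_s^k,[2](z))$ of $\LL[[z]]$ for some $N$, then
$u(0)\in\fp_{s+1}+(v_{s+1}^k)$.
\end{lem}

\begin{proof}
Set $R=\LL/\fp_s$. By Lemma \ref{lem:Lazard}(ii), in $R[[z]]$ we have
\[
[2](z)=z^{2^s}g,\qquad g=v_s+z^{2^s}g_1,\qquad g_1(0)=v_{s+1}.
\]
The ideal $\mathfrak b=(g,g_1^k)$ of $R[[z]]$ contains both $[2](z)$ and
$v_s^k=(g-z^{2^s}g_1)^k$. Hence it contains $z^Nu$.

We claim that $z$ is not a zero divisor modulo $\mathfrak b$. Suppose that
$zf=\alpha g+\beta g_1^k$. Then $\alpha(0)v_s+\beta(0)v_{s+1}^k=0$ in $R$.
The sequence $v_s,v_{s+1}^k$ is regular in $R$, so there is a $c\in R$ with
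$\alpha(0)=cv_{s+1}^k$ and $\beta(0)=-cv_s$. After replacing $\alpha$ by
$\alpha-cg_1^k$ and $\beta$ by $\beta+cg$, both are divisible by $z$.
Cancelling $z$ gives $f\in\mathfrak b$, as claimed.

Therefore $u\in\mathfrak b$, and $u(0)$ lies in the ideal
$(v_s,v_{s+1}^k)$ of $R$.
\end{proof}

The geometric input is the following relation.

\begin{prop}\label{prop:fixed}
Let $q\in I^2(F)$ have dimension $2n\ge4$, and let $q_t=\pf{t}\otimes q$ over
$F(t)$. Every element of $J(q_t)$ is the constant term of a power series
$u(z)\in\LL[[z]]$ such that
\[
z^{2n}u(z)\in\bigl(J(q),[2](z)\bigr)\,\LL[[z]].
\]
\end{prop}

\begin{proof}
We first spread out the quadric $Q_t$ of $q_t$ over an approximation to
$B\mu_2$. Let $B$ be the complement of the zero section in the total space of
$\cO(2)$ over $\PP^{2n}$. Let $\cL$ be the pullback of $\cO(1)$ to $B$; it
comes with a trivialization of $\cL^{\otimes2}$. Set $z=c_1(\cL)$. By the
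localization sequence and the projective bundle formula,
\begin{equation}\label{eq:Bmu2}
\Omega^*(T\times B)=\Omega^*(T)[z]/\bigl(z^{2n+1},[2](z)\bigr)
\end{equation}
for every smooth variety $T$, and likewise after extending the base field.

Let $V$ be the underlying space of $q$. Using the trivialization of
$\cL^{\otimes2}$, equip the bundle
\[
\cW=(V\otimes\cO)\oplus(V\otimes\cL)
\]
with the form $q\perp-q$, and let $\cQ\subset\PP(\cW)$ be the resulting smooth
quadric bundle over $B$. Over the generic point of $B$, a generator of $\cL$
has square equal to a fiber coordinate of $B\to\PP^{2n}$, which we identify
with $t$. Thus $F(B)$ is purely transcendental over $F(t)$, and the generic
fiber of $\cQ$ is $(Q_t)_{F(B)}$. Given $x\in\Omega^*(Q_t)$, we lift
$x_{F(B)}$ to a class $\xi\in\Omega^*(\cQ)$.

Let $E$ be an algebraic closure of $F$, and choose Lagrangians
$\Lambda,\Lambda'\subset V_E$ whose intersection has codimension $1$ in each.
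Over $B_E$, the subbundles
\[
\cM=(\Lambda\otimes\cO)\oplus(\Lambda\otimes\cL),\qquad
\cM'=(\Lambda'\otimes\cO)\oplus(\Lambda\otimes\cL)
\]
of $\cW$ are Lagrangian. They meet in corank $1$, so they belong to different
families. Integrating along the fibers over $B_E$, set
\[
w=\int_{\PP(\cM)}\xi-\int_{\PP(\cM')}\xi\ \in\ \Omega^*(B_E).
\]
By \eqref{eq:Bmu2}, $w$ is represented by a polynomial $w(z)\in\LL[z]$.
Restriction to the generic point of $B_E$ sends $z$ to $0$. By Lemma
\ref{lem:lambda}(i), it follows that $w(0)=\pm\lambda(x)$.

On $\PP(\cW)$, set $h'=c_1(\cO(1)\otimes\cL)$. Then $z$ is the difference of
$h'$ and $h$ for the formal group law, so it is a power series in $h$ and
$h'$ without constant term. Every monomial of degree at least $2n$ in $h$ and
$h'$ is divisible by $h^n$ or by $h'^n$. Hence there are classes
$a,b\in\Omega^*(\PP(\cW))$, defined over $F$, such that
\[
z^{2n}=a\,h^n+b\,h'^n .
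\]
Inside $\PP(\cM)$, the subbundle $\PP(\Lambda\otimes\cL)$ is the transversal
zero locus of a section of $\Lambda\otimes\cO(1)$, so its class is $h^n$.
Similarly, $\PP(\Lambda\otimes\cO)$ is the transversal zero locus of a
section of $\Lambda\otimes\cL\otimes\cO(1)$, so its class is $h'^n$. The same
holds inside $\PP(\cM')$, with $\Lambda'\otimes\cO$ in place of
$\Lambda\otimes\cO$. The projection formula now gives
\begin{align*}
z^{2n}\int_{\PP(\cM)}\xi
 &=\int_{\PP(\Lambda\otimes\cL)}a\xi+\int_{\PP(\Lambda\otimes\cO)}b\xi,\\
z^{2n}\int_{\PP(\cM')}\xi
 &=\int_{\PP(\Lambda\otimes\cL)}a\xi+\int_{\PP(\Lambda'\otimes\cO)}b\xi.
\end{align*}
The first terms on the right cancel when we subtract. The second terms
involve only the restriction of $b\xi$ to the subvariety
$\cQ\cap\PP(V\otimes\cO)=Q\times B$. This restriction is defined over $F$, so
by \eqref{eq:Bmu2} it has the form $\sum y_iz^i$ with $y_i\in\Omega^*(Q)$.
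Therefore
\[
z^{2n}w=\lambda_B\Bigl(\sum y_iz^i\Bigr)=\sum\lambda(y_i)\,z^i
\quad\text{in }\Omega^*(B_E).
\]
Each $\lambda(y_i)$ lies in $J(q)$. By \eqref{eq:Bmu2} again, there is a
series $c(z)\in\LL[[z]]$ such that $z^{2n}w(z)-z^{2n+1}c(z)$ lies in
$(J(q),[2](z))$. Take $u(z)=\pm(w(z)-z\,c(z))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}(b)]
We may assume that $k\ge1$. For $s=0$ the assertion is Proposition
\ref{prop:base}, since $\fp_0=0$ and $v_0=2$. Suppose that
$q=\pf{t_1,\dots,t_s}\otimes\varphi$ satisfies
$J(q)\subseteq\fp_s+(v_s^k)$. By Proposition \ref{prop:fixed}, every element
of $J(\pf{t_{s+1}}\otimes q)$ is the constant term of a series $u(z)$
satisfying the hypothesis of Lemma \ref{lem:saturate}. Hence
\[
J\bigl(\pf{t_1,\dots,t_{s+1}}\otimes\varphi\bigr)
\subseteq\fp_{s+1}+(v_{s+1}^k).\qedhere
\]
\end{proof}

By Section \ref{sec:reduce}, Theorem \ref{thm:main} and Corollary
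\ref{cor:main} follow.

\end{document}
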